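\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{\bf Remark}

\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\OC}{{\mathfrak o_{\mathbb C_p}}}
\newcommand{\fro}{{\mathfrak o}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frX}{{\mathfrak X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\Dan}{{\mathcal D}^{\rm an}}
\newcommand{\Qu}{{\mathsf Q}}
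\newcommand{\vpi}{\varpi}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Semistable models and the optimal congruence level]{Semistable models of projective spaces and analytic distribution algebras: the optimal congruence level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we determine the ring of global logarithmic arithmetic differential operators on the semistable models of $\bbP^1$ studied by D. Patel, T. Schmidt and M. Strauch in \cite{PSS1}. We also find exactly which analytic distribution algebras of principal congruence subgroups it contains, and which contain it. The method works over every $p$-adic field and extends to projective spaces of any dimension.

Let $L/\bbQ_p$ be a finite extension with valuation ring $\fro$, uniformizer $\vpi$, residue field $\Fq$ and ramification index $e$. Put $\bbX_0=\bbP^1_\fro$, and let $\bbX_n$ be the blow-up of $\bbX_{n-1}$ in the smooth $\Fq$-points of its special fiber. Write $\frX_n$ for the formal completion of $\bbX_n$, and
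$$\cA_n=H^0(\frX_n,\sD^\dagger_{\frX_n,\bbQ})$$
for the global sections of the sheaf of logarithmic arithmetic differential operators. For a real number $r\ge0$ let $\bbG(r)^\circ$ be the wide open subgroup of $\GL_2$ defined by $|g-1|<|\vpi|^r$. Let $\Dan(\bbG(r)^\circ)_{\theta_0}$ be its analytic distribution algebra \cite{Em} with trivial infinitesimal character, cf. \ref{action}. For $L=\bbQ_p$, Theorem 2 of \cite{PSS1} gives inclusions
$$\Dan(\bbG(n)^\circ)_{\theta_0}\subset\varinjlim_m H^0(\bbX_n,\cD^{(m)}_{\bbX_n})^\wedge_\bbQ\subset\Dan(\bbG(n')^\circ)_{\theta_0}\;,\qquad n'=\Big\lfloor n\frac{p-1}{p+1}\Big\rfloor\;.$$

Two questions are raised there. The first is whether the middle term is all of $\cA_n$. The second asks for the best exponent in the estimate for the logarithmic tangent sheaf from which $n'$ arises. The first was answered for $n=1$ in \cite{PSS2}, where it is also shown that $\frX_1$ need not be $\sD^\dagger$-affine. The subsequent papers \cite{PSS3} and \cite{HPSS} build on C. Huyghe's work \cite{Hu} and use different sheaves, whose global sections are central reductions of distribution algebras. For the logarithmic sheaves we know of no improvement of $n'$, and of no answer to the first question when $n\ge2$.

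Our first result describes $\cA_n$. Every vertex $\Lambda$ of the Bruhat--Tits tree has its own group $\bbG_\Lambda(0)^\circ$. Decomposition under the adjoint action embeds all the algebras $\Dan(\bbG_\Lambda(0)^\circ)_{\theta_0}$ in the same space $\prod_dH^0(\bbP^1_L,\cT^{\otimes d})$, so that they can be intersected.

\noindent{\bf Theorem 1.} (Thms. \ref{thm-completion}, \ref{thm-description}) {\it For all $n,m\ge0$ the canonical map $H^0(\bbX_n,\cD^{(m)}_{\bbX_n})^\wedge\to H^0(\frX_n,\sD^{(m)}_{\frX_n})$ is an isomorphism, and
$$\cA_n=\bigcap_\Lambda\Dan(\bbG_\Lambda(0)^\circ)_{\theta_0}\;,$$
where $\Lambda$ runs over the vertices at distance $n$ from the standard vertex.}

The second result gives the optimal levels on both sides.

\noindent{\bf Theorem 2.} (Thm. \ref{thm-levels}) {\it Put
$$\rho_n=n-\frac{2}{q+1}\Big(1+\frac1q+\dots+\frac1{q^{n-1}}\Big)\;.$$
For every real $r\ge0$ one has
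\begin{align*}
\Dan(\bbG(r)^\circ)_{\theta_0}\subset\cA_n&\iff r\ge n\;,\\
\cA_n\subset\Dan(\bbG(r)^\circ)_{\theta_0}&\iff r\le\rho_n\;.
\end{align*}}

The loss $n-n'$ grows linearly with $n$, whereas $n-\rho_n<2q/(q^2-1)$. For $n\ge1$ the best integral level on the right is $n-1$, except when $q=2$ and $n\ge3$, where it is $n-2$. We also answer the second question for all $n$ and $d$: the largest power of $\vpi$ dividing $H^0(\bbX_n,\cT_{\log}^{\otimes d})$ in $H^0(\bbX_0,\cT^{\otimes d})$ has exponent
$$nd-\sum_{j=0}^{n-1}\Big\lfloor\frac{2d}{(q+1)q^j}\Big\rfloor\;,$$
cf. \ref{sharp-line}.

The definition of $\bbX_n$ makes sense with $\bbX_0=\bbP^{N-1}_\fro$. The group is then $\GL_N$, and the central reduction is replaced by the quotient by the closure of $J$, the kernel of the action of the enveloping algebra on $\bbP^{N-1}$.

\noindent{\bf Theorem 3.} (Thms. \ref{thm-completion}, \ref{thm-description}, \ref{thm-levels}) {\it Theorem 1 holds for every $N\ge2$, with $\Lambda$ running over the lattices attached to the end components of $\bbX_n$. Moreover,
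$$\Dan(\bbG(n)^\circ)_J\subset\cA_n\subset\Dan(\bbG(\rho_n)^\circ)_J\;,\qquad\rho_n=n-\frac{2q^{N-1}-q^{N-2}-1}{q^N-1}\sum_{j=0}^{n-1}q^{-j}\;.$$
The level $n$ is optimal. The level $\rho_n$ is optimal if $N=2$ or $n\le e$. If $q\ge3$ and $n\ge1$, the best integral level on the right is $n-1$.}

When $N\ge3$ and $n>e$ we do not determine the optimal real level. We only show that it lies between $\rho_n$ and $\rho_n+q^{-e}/(q-1)$.

The proofs have two parts. In sections \ref{dist} and \ref{smooth} we replace operators by symbols, using the projectively equivariant symbol map of Cohen--Manin--Zagier \cite{CMZ} and Lecomte--Ovsienko \cite{LO}. We show that this map distorts $p$-adic norms only by a factor polynomial in the degree, and that certain of its truncations are uniformly bounded. By equivariance these estimates hold at all components of $\bbX_n$ at once. In sections \ref{models} and \ref{log} we compare the norms of a symbol at different components. For $N=2$ this is a problem about binary forms, and the equidistributed points which we use are in the spirit of the projective $p$-orderings of Johnson and Patterson \cite{JP}. For general $N$ we use Moore determinants and the Schwartz--Zippel lemma with multiplicities \cite{DKSS}.

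\noindent{\bf Notation.} On $\mathbb C_p$ we normalize $\val(\vpi)=1$ and $|a|=q^{-\val(a)}$, and we put $\omega=|p|^{1/(p-1)}$. The archimedean absolute value is $|\cdot|_\infty$. For a multi-index $\beta$ we write $|\beta|$ for the sum of its entries. We fix $N\ge2$ and set
$$\eta=\frac{q^{N-1}-1}{q^N-1}\;,\quad c=\frac1q+\Big(1-\frac1q\Big)\eta\;,\quad\lambda_n=\sum_{j=0}^{n-1}q^{-j}\;,\quad\rho_n=n-c\lambda_n\;.$$
This agrees with the formulas above. In particular $c=2/(q+1)$ when $N=2$.

\section{Distribution algebras attached to lattices}\label{dist}

\subsection{The groups $\bbG_\Lambda(r)^\circ$}
Let $\GL_N$ act from the right on the space $L^N$ of row vectors, and put $\frg=\mathfrak{gl}_N(L)$. Let $\Lambda\subset L^N$ be a lattice, and write $g=1+Y$ with respect to a basis of $\Lambda$. For real $r\ge0$ the inequalities $|Y_{ij}|<q^{-r}$ define a rigid-analytic group $\bbG_\Lambda(r)^\circ$. For $\Lambda_0=\fro^N$ we omit the subscript.

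For $\nu\in\bbN^{N\times N}$ let $\delta_\nu$ be the linear form which takes a power series to its coefficient of $Y^\nu$. As the group is an open polydisc, the strong dual of its ring of functions is
$$\Dan(\bbG_\Lambda(r)^\circ)=\Big\{\sum_\nu\gamma_\nu\delta_\nu\;\Big|\;|\gamma_\nu|t^{|\nu|}\to0\text{ for some }t>q^r\Big\}\;,$$
with the inductive limit topology. It is an algebra under convolution, cf. \cite[sec. 5.2]{Em}. The finite sums form the dense subalgebra $U(\frg)$.

\subsection{The action on projective space}\label{action}
Let $\bbP=\bbP^{N-1}_L$ be the variety of lines in $L^N$. Let $v_1,\dots,v_N$ be the coordinates for some basis of $L^N$, and let $w_1,\dots,w_N$ be the dual coordinates. The function field $K$ of $\bbP$ consists of the homogeneous elements of degree zero in $L(v)$. Denote by $\cD_K$ its ring of differential operators over $L$, and by $\cD(\bbP)\subset\cD_K$ the ring of global differential operators.

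Let $S_d$ be the space of sums $P=\sum_{|\beta|=d}P_\beta(v)w^\beta$, where $P_\beta\in L(v)$ is homogeneous of degree $d$. Put
$$\Op(P)=\sum_\beta P_\beta(v)\partial_v^\beta\in\cD_K\;.$$
Neither $S_d$ nor $\Op$ depends on the basis. The action $(gf)(v)=f(vg)$ induces a homomorphism $\phi:U(\frg)\to\cD(\bbP)$, and the Taylor expansion of $f(v+vY)$ gives
\begin{equation}\label{phi}
\phi(\delta_\nu)=\frac1{\nu!}\Op\Big(\prod_{i,j}(v_iw_j)^{\nu_{ij}}\Big)\;.
\end{equation}
Put $J=\ker\phi$. We let $\Dan(\bbG_\Lambda(r)^\circ)_J$ be the quotient of $\Dan(\bbG_\Lambda(r)^\circ)$ by the closure of $J$. For $N=2$ the ideal $J$ is generated by the kernel of the trivial infinitesimal character $\theta_0$, cf. \cite{BB}, and we then also use the subscript $\theta_0$. See \ref{central} for the agreement with \cite{PSS1}.

\section{Differential operators on the smooth models and their symbols}\label{smooth}

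\subsection{The equivariant symbol map}
The formulas in this subsection are equivalent to those of \cite[sec. 4]{LO}. We derive them in homogeneous coordinates, which is the form needed below. Put
$$z=\sum_iv_iw_i\in S_1\;,\qquad\Delta=\sum_i\partial_{v_i}\partial_{w_i}:S_d\to S_{d-1}\;.$$
Both are independent of the basis. Let $H_d\subset S_d$ be the kernel of $\Delta$, and let $T_d=S_d/zS_{d-1}$. By the Euler sequence, $T_d$ is the space of rational sections of $\Sym^d\cT_\bbP$, and the classes of polynomials form the subspace
$$\Gamma_d=H^0(\bbP,\Sym^d\cT_\bbP)\;.$$
The same description of global sections holds over any field.

For $i<N$ put $x_i=v_i/v_N$ and $\xi_i=v_Nw_i$. Each class in $T_d$ has a unique representative not involving $w_N$. It has the form $\sum_{|\beta|=d}a_\beta(x)\xi^\beta$, and $\Op(a(x)\xi^\beta)=a(x)\partial_x^\beta$. The representative is found by substituting $v=(x,1)$ and $w=(\xi,-\sum x_i\xi_i)$. Thus elements of $\Gamma_d$ are polynomials of degree at most $2d$ in $x$.

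\begin{lemma}\label{harmonic}
Let $P\in S_d$.

(a) One has $S_d=\bigoplus_{j=0}^dz^jH_{d-j}$. The component of $P$ in $H_d$ depends only on the class of $P$ in $T_d$, and it is
$$h(P)=\sum_{i=0}^d\frac{(-1)^i}{(i!)^2\binom{N+2d-2}{i}}\,z^i\Delta^iP\;.$$

(b) If $P=\sum_jz^jP_j$ with $P_j\in H_{d-j}$, then $h(\Delta^jP)=(j!)^2\binom{N+2d-j-1}{j}P_j$.

(c) For $P'\in S_{d-j}$ one has $\Op(z^jP')=\epsilon(d,j)\Op(P')$, where
$$\epsilon(d,j)=(-1)^j(d-1)(d-2)\cdots(d-j)$$
is an integer divisible by $j!$.
\end{lemma}

\begin{proof}
For $P'\in S_{d-j}$, Euler's identity and induction on $j$ give
$$\Delta(z^jP')=z^j\Delta P'+j(N+2d-j-1)z^{j-1}P'\;.$$
Hence $\Delta h(P)=0$. As $h(P)\equiv P$ modulo $z$, induction on $d$ shows that the spaces $z^jH_{d-j}$ span $S_d$. For $P'\in H_{d-j}$ the same identity gives
$$\Delta^j(z^jP')=(j!)^2\binom{N+2d-j-1}{j}P'\;.$$
It also shows that $\Delta^i(z^jP')$ is zero for $i>j$ and divisible by $z$ for $i<j$. Applying $\Delta^j$ to a relation whose last nonzero term has index $j$, we see that the sum is direct. Now (a) and (b) follow.

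If $f\in K$ and $|\beta|=k$, then $\partial_v^\beta f$ is homogeneous of degree $-k$. Thus $\Op(zP')=-k\Op(P')$ for $P'\in S_k$, and this implies (c).
\end{proof}

For $s\in T_d$ put $\Qu(s)=\Op(h(s))$. This operator has principal symbol $s$. Every $D\in\cD_K$ is therefore uniquely a finite sum $\sum_d\Qu(\sigma_dD)$ with $\sigma_dD\in T_d$. We define the truncations
$$\tau_kD=\sum_{d\le k}\Qu(\sigma_dD)\;.$$
The map $\tau_k$ is a projection onto the operators of order at most $k$. By \ref{harmonic}, for $P\in S_d$ we have
\begin{equation}\label{sigma}
\sigma_{d-j}\Op(P)=\frac{\epsilon(d,j)}{(j!)^2\binom{N+2d-j-1}{j}}\,\Delta^jP\mod z\;.
\end{equation}
The maps $\Qu$, $\sigma_d$ and $\tau_k$ are independent of the basis. The formulas show that they preserve regularity on any open subset of $\bbP$. In particular $\cD(\bbP)=\bigoplus_d\Qu(\Gamma_d)$.

\subsection{Norm estimates}
Let $\Lambda$ be a lattice, and use the coordinates given by a basis of $\Lambda$. The Gauss norm $|\cdot|_\Lambda=q^{-\val_\Lambda}$ on $L(v,w)$ depends only on $\Lambda$. Divided partial derivatives do not increase it.

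Eliminating $w_N$, we can write $P\in S_d$ as $\sum_jz^jP^{(j)}$, with $P^{(j)}\in S_{d-j}$ free of $w_N$. Then $|P|_\Lambda=\max_j|P^{(j)}|_\Lambda$. So the quotient norm on $T_d$ is the Gauss norm in $(x,\xi)$, and it is multiplicative. For $R>\omega$ define a norm on $\cD_K$ by
$$\Big\|\sum_\beta a_\beta\partial_x^\beta\Big\|_{\Lambda,R}=\max_\beta|a_\beta|_\Lambda R^{|\beta|}\;.$$

In this section $A$ denotes a constant depending only on $L$ and $N$, and $C$ a constant depending only on $L$, $N$ and $R$. Their values may change from line to line. Legendre's formula gives
\begin{equation}\label{legendre}
\omega^j\le|j!|\le(j+2)^A\omega^j\;,\qquad\Big|\binom Mj\Big|^{-1}\le\max_{M-j<t\le M}|t|^{-1}\le M^A\;,
\end{equation}
the latter for $1\le j\le M$. Since $\Delta^l=\sum_{|\alpha|=l}l!\,\alpha!\,(\partial_v^\alpha/\alpha!)(\partial_w^\alpha/\alpha!)$, we obtain
\begin{equation}\label{delta}
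|\Delta^lP|_\Lambda\le(l+2)^A\omega^{2l}|P|_\Lambda\;.
\end{equation}
The sequence $|j!|R^{-j}$ is bounded. By the Leibniz rule it follows that $\|DD'\|_{\Lambda,R}\le C\|D\|_{\Lambda,R}\|D'\|_{\Lambda,R}$.

\begin{prop}\label{distortion}
For $P\in S_d$, $s\in T_d$ and $D\in\cD_K$ one has

(a) $\|\Op(P)\|_{\Lambda,R}\le C|P|_\Lambda R^d$,

(b) $|h(s)|_\Lambda\le(d+2)^A|s|_\Lambda$ and $\|\Qu(s)\|_{\Lambda,R}\le C(d+2)^A|s|_\Lambda R^d$,

(c) $|\sigma_dD|_\Lambda R^d\le C(d+2)^A\|D\|_{\Lambda,R}$.
\end{prop}

\begin{proof}
(a) We have $\Op(P)=\sum_j\epsilon(d,j)\Op(P^{(j)})$, and the term of index $j$ has norm at most $|j!|R^{-j}|P|_\Lambda R^d$.

(b) Insert \eqref{legendre} and \eqref{delta} into the formula for $h$, and use (a).

(c) Write $D=\sum_k\Op(P_k)$ with $P_k\in S_k$ free of $w_N$, so that $\|D\|_{\Lambda,R}=\max_k|P_k|_\Lambda R^k$. By \eqref{sigma}, \eqref{legendre} and \eqref{delta},
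$$|\sigma_d\Op(P_{d+j})|_\Lambda R^d\le(d+2)^A(j+2)^A(\omega/R)^j\,|P_{d+j}|_\Lambda R^{d+j}\;.$$
The factor $(j+2)^A(\omega/R)^j$ is bounded.
\end{proof}

By (a), a change of the basis of $\Lambda$ replaces $\|\cdot\|_{\Lambda,R}$ by an equivalent norm.

The polynomial factors in \ref{distortion} are harmless in the limit over the level $m$. To work at a fixed level we remove them by truncating in suitable degrees. Put
$$\cK=\Big\{\frac{p^{2a}-1}{p^2-1}\;\Big|\;a\ge1\Big\}\;.$$

\begin{lemma}\label{goodk}
Let $k\in\cK$ and let $t$ be a positive integer. Every power of $p$ dividing $t$ is at most $p^2(|t-2k|_\infty+1)$.
\end{lemma}

\begin{proof}
We have $(p^2-1)t=2p^{2a}+b$ with $b=(p^2-1)(t-2k)-2$. Here $b\ne0$, because $p^2-1\ge3$. Suppose $p^i$ divides $t$. If $i\le2a$, then $p^i$ divides $b$. If $i>2a$, then $p^{2a}$ divides $b$, and hence $p^i\le t\le3|b|_\infty/(p^2-1)\le|b|_\infty$. In both cases $p^i\le|b|_\infty\le p^2(|t-2k|_\infty+1)$.
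\end{proof}

\begin{prop}\label{truncation}
One has $\|\tau_kD\|_{\Lambda,R}\le C\|D\|_{\Lambda,R}$ for all $k\in\cK$ and all $D\in\cD_K$.
\end{prop}

\begin{proof}
It suffices to treat $D=\Op(P)$ with $P\in S_d$ free of $w_N$ and $d>k$. By \ref{harmonic},
$$\tau_kD=\sum_{j=d-k}^d\;\sum_{i=0}^{d-j}\frac{(-1)^i\epsilon(d,j)\,\epsilon(d-j,i)}{(i!\,j!)^2\binom{N+2d-j-1}{j}\binom{N+2d-2j-2}{i}}\Op(\Delta^{i+j}P)\;.$$
Consider one term and put $l=i+j$. The integers $t$ which occur when \eqref{legendre} is applied to its two binomial coefficients satisfy
$$0<N+2d-2j-1-i\le t\le N+2d-j-1\;.$$
As $0<d-k\le j$, they satisfy $|t-2k|_\infty\le N+2l$. By \ref{goodk}, both binomial coefficients have absolute value at least $(l+2)^{-A}$. Using \eqref{delta} and \ref{distortion} (a), we find that the term has norm at most
$$C(l+2)^A\,|i!\,j!|^{-1}\omega^{2l}\,|P|_\Lambda R^{d-l}\le C(l+2)^A(\omega/R)^l\,\|D\|_{\Lambda,R}\;.$$
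The factor in front of $\|D\|_{\Lambda,R}$ is bounded independently of $l$, $d$ and $k$.
\end{proof}

\subsection{Completions and distribution algebras}
Let $\Sigma$ be a finite nonempty set of lattices. Write $|\cdot|_\Sigma$ and $\|\cdot\|_{\Sigma,R}$ for the maxima of the above norms over $\Lambda\in\Sigma$. Let $\widehat\cD_{\Sigma,R}$ be the completion of $\cD(\bbP)$ for $\|\cdot\|_{\Sigma,R}$, and put
$$\cD^\dagger_\Sigma(r)=\varinjlim_{R\,\downarrow\,\omega q^r}\widehat\cD_{\Sigma,R}\qquad(r\ge0)\;.$$

\begin{thm}\label{thm-symbols}
(a) The maps $\sigma_d$ extend continuously to $\cD^\dagger_\Sigma(r)$ and identify it with
$$\Big\{(s_d)\in\prod_{d\ge0}\Gamma_d\;\Big|\;\limsup_d|s_d|_\Sigma^{1/d}<\omega^{-1}q^{-r}\Big\}\;.$$
The inverse map is $(s_d)\mapsto\sum_d\Qu(s_d)$. In particular, the algebra homomorphisms obtained by shrinking $\Sigma$ or decreasing $r$ are injective, and $\cD^\dagger_\Sigma(r)=\bigcap_{\Lambda\in\Sigma}\cD^\dagger_\Lambda(r)$.

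(b) For every lattice $\Lambda$ the map $\phi$ induces an isomorphism of topological algebras $\Dan(\bbG_\Lambda(r)^\circ)_J\simeq\cD^\dagger_\Lambda(r)$.
\end{thm}

\begin{proof}
(a) By \ref{distortion} (c), $\sigma_d$ extends to $\widehat\cD_{\Sigma,R}$, and $\limsup|\sigma_dD|_\Sigma^{1/d}\le R^{-1}$ for $D$ in this space. The maps $\tau_k$, $k\in\cK$, are uniformly bounded by \ref{truncation}, and they converge pointwise to the identity on the dense subspace $\cD(\bbP)$. Hence $\tau_kD\to D$ along $\cK$ for all $D\in\widehat\cD_{\Sigma,R}$. So $D$ is determined by its symbols. Conversely, if $(s_d)$ satisfies the growth condition, then $\sum\Qu(s_d)$ converges in $\widehat\cD_{\Sigma,R}$ for $R$ close to $\omega q^r$, by \ref{distortion} (b).

(b) By \eqref{phi} and \ref{distortion} (a) we have $\|\phi(\delta_\nu)\|_{\Lambda,R}\le C(R/\omega)^{|\nu|}$. Thus $\phi$ extends to a continuous homomorphism $\phi:\Dan(\bbG_\Lambda(r)^\circ)\to\cD^\dagger_\Lambda(r)$.

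We construct a linear section. For each monomial $v^\alpha w^\beta$ with $|\alpha|=|\beta|$ choose a matrix $\nu$ with row sums $\alpha$ and column sums $\beta$. Then $\Op(v^\alpha w^\beta)=\phi(\nu!\,\delta_\nu)$. Let $s\in\Gamma_d$. Expanding the polynomial $h(s)$ in monomials gives an element $\iota(s)=\sum_{|\nu|=d}\gamma_\nu\delta_\nu$ with
$$\phi(\iota(s))=\Qu(s)\;,\qquad|\gamma_\nu|\le(d+2)^A\omega^d|s|_\Lambda\;.$$
By \ref{distortion} (c), the formula $\iota(D)=\sum_d\iota(\sigma_dD)$ defines a continuous section of $\phi$, and it maps $\cD(\bbP)$ into $U(\frg)$. The continuous projection $1-\iota\phi$ onto the kernel of $\phi$ maps the dense subspace $U(\frg)$ into $J$. Hence this kernel is the closure of $J$.
\end{proof}

\begin{rem}\label{central}
Let $N=2$ and $r\in\bbN$. By \cite[sec. 3]{PSS3}, the map $\phi$ identifies the quotient of $\Dan(\bbG(r)^\circ)$ by the ideal generated by $\ker\theta_0$ with the ring of global arithmetic differential operators of congruence level $r$ on $\frX_0$. That ideal is thus the kernel of $\phi$, and our quotient is the central reduction used in \cite{PSS1}. This fact is not needed in the proofs below.
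\end{rem}

\section{The semistable models $\bbX_n$ and their components}\label{models}

\subsection{Blow-ups and lattices}\label{blowup}
Put $\bbX_0=\bbP^{N-1}_\fro$, and let $\bbX_n$ be the blow-up of $\bbX_{n-1}$ in all $\Fq$-points at which the special fiber is smooth. Let $\frX_n$ be its $p$-adic completion.

Such a point has an ideal $(\vpi,x_1,\dots,x_{N-1})$ in suitable affine coordinates. One chart of the blow-up is smooth, with coordinates $x_i/\vpi$. The others have coordinates $x_i$, $x_l/x_i$ for $l\ne i$, and $y=\vpi/x_i$, subject to $x_iy=\vpi$. So $\bbX_n$ is regular, projective and semistable. The part of an exceptional divisor lying on no other component is the affine space with coordinates $x_i/\vpi$. The older components contain no smooth $\Fq$-point of the new special fiber.

By induction, the components of the special fiber of $\bbX_n$ correspond to the lattices
$$\Lambda_{a,j}=\fro a+\vpi^j\Lambda_0\;,\qquad0\le j\le n\;,\quad a\in\Lambda_0\setminus\vpi\Lambda_0\;.$$
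The local ring at the generic point of the component of $\Lambda$ is the valuation ring of $|\cdot|_\Lambda$ in $K$. Let $\Sigma_n$ be the set of these lattices. We call $j$ the depth of $\Lambda_{a,j}$, and we call the lattices of depth $n$ the ends.

Choose a basis $e_1,\dots,e_N$ of $\Lambda_0$ with $e_N=a$. We call $\vpi^je_1,\dots,\vpi^je_{N-1},e_N$ an adapted basis of $\Lambda_{a,j}$. The successors of a lattice of depth $j<n$ are the lattices of depth $j+1$ which it contains. They correspond to the points of $\bbP^{N-1}(\Fq)$ if $j=0$, and to the points $x\in\mathbb F_q^{N-1}$, in adapted coordinates, if $j\ge1$. For a given successor we can choose the adapted coordinates $(x,\xi)$ so that its point is the origin. The successor then has the adapted coordinates
\begin{equation}\label{rescale}
x'=\vpi^{-1}x\;,\qquad\xi'=\vpi\xi\;.
\end{equation}

\subsection{The logarithmic sheaves}\label{sheaves}
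Let $\cT_{\log}$ be the logarithmic tangent sheaf of $\bbX_n$. Let $\cD^{(m)}_{\bbX_n}$ be the sheaf of logarithmic differential operators of level $m$, cf. \cite{Mo} and \cite[sec. 5]{PSS1}. On a smooth chart it is the sheaf of \cite{Be}, with $\cO$-basis
$$\partial^{\langle\beta\rangle}=\prod_i\frac{\lfloor\beta_i/p^m\rfloor!}{\beta_i!}\,\partial_{x_i}^{\beta_i}\;.$$
On a chart with coordinates $x_1,\dots,x_{N-1},y$ and equation $x_1y=\vpi$, it has the basis $x_1^{\beta_1}\partial^{\langle\beta\rangle}$. Its $p$-adic completion is $\sD^{(m)}_{\frX_n}$, and $\sD^\dagger_{\frX_n,\bbQ}=\varinjlim_m\sD^{(m)}_{\frX_n}\otimes\bbQ$.

A rational section of a vector bundle on a normal scheme is regular if it is regular in codimension one. Therefore
\begin{equation}\label{tangent-sections}
H^0(\bbX_n,\Sym^d\cT_{\log})=\{s\in\Gamma_d\mid|s|_{\Sigma_n}\le1\}\;.
\end{equation}
The same principle applies to the operators of order at most $k$, which form a vector bundle. In coordinates for $\Lambda$ put $\|\sum a_\beta\partial^{\langle\beta\rangle}\|^{(m)}_\Lambda=\max|a_\beta|_\Lambda$. Then $D\in\cD_K$ is a section of $\cD^{(m)}_{\bbX_n}$ over an open set $U$ if and only if it is regular on $U_L$ and $\|D\|^{(m)}_\Lambda\le1$ for every $\Lambda$ whose component meets $U$.

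The exponent of $p$ in $j!/\lfloor j/p^m\rfloor!$ is $\sum_{i=1}^m\lfloor j/p^i\rfloor$. It differs from $j(1-p^{-m})/(p-1)$ by at most $m$. Hence $\|\cdot\|^{(m)}_\Lambda$ is equivalent to $\|\cdot\|_{\Lambda,R_m}$, where $R_m=\omega^{1-p^{-m}}$. As $R_m$ decreases to $\omega$, we get
\begin{equation}\label{limit}
\varinjlim_mH^0(\bbX_n,\cD^{(m)}_{\bbX_n})^\wedge_\bbQ=\varinjlim_m\widehat\cD_{\Sigma_n,R_m}=\cD^\dagger_{\Sigma_n}(0)\;.
\end{equation}

\section{Global logarithmic differential operators on $\bbX_n$}\label{log}

\subsection{Symmetric powers of the logarithmic tangent sheaf}
We write $\ord_a$ for the order of vanishing at a point $a$. We use the following case of \cite[Lemma 2.7]{DKSS}. If $f$ is a nonzero polynomial in $M$ variables over a field containing $\Fq$, then
\begin{equation}\label{SZ}
\sum_{a\in\mathbb F_q^M}\ord_af\le q^{M-1}\deg f\;.
\end{equation}
Apply this to a nonzero form $F$ in $N$ variables. The origin contributes $\deg F$. So the average of $\ord_aF$ over $a\in\bbP^{N-1}(\Fq)$ is at most $\eta\deg F$. The next proposition is the analogue for symmetric powers of the tangent bundle.

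\begin{prop}\label{multiplicity}
Let $s$ be a nonzero global section of $\Sym^d\cT$ on $\bbP^{N-1}_\Fq$. The average of $\ord_as$ over $a\in\bbP^{N-1}(\Fq)$ is at most $cd$.
\end{prop}

\begin{proof}
For $N=2$ this just says that a binary form of degree $2d$ has at most $2d$ zeros. In general, take new variables $y_1,\dots,y_N$ and put
$$t_i=\sum_{l=1}^Nw_ly_l^{q^i}\quad(0\le i\le N-1)\;,\qquad\Theta=\det\big(y_l^{q^i}\big)\;.$$
The Moore determinant $\Theta$ is a product of linear forms, one for each $\Fq$-rational hyperplane \cite[sec. 1.3]{Go}. Thus $\ord_a\Theta=\eta\deg\Theta$ at every rational point $a$.

Represent $s$ by a polynomial $P(v,w)$ of bidegree $(d,d)$. Put $Q=q^{N-1}$ and substitute $v_l=y_l^Q$, so that $z$ becomes $t_{N-1}$. The $t_i$ are a basis of the linear forms in $w$ over $\Fq(y)$. Hence
$$P\equiv\sum_{|\beta|=d}F_\beta(y)\,t_0^{\beta_0}\cdots t_{N-2}^{\beta_{N-2}}\mod t_{N-1}\;,$$
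and some $F_\beta$ is nonzero. Fix such a $\beta$ and put $b=\sum_i\beta_iq^i$, so that $b\le dQ/q$. The function $F_\beta$ is homogeneous of degree $Qd-b$, and $\Theta^dF_\beta$ is a polynomial by Cramer's rule. So the average of $\ord_aF_\beta$ is at most $\eta(Qd-b)$.

We claim that at every rational point
\begin{equation}\label{local}
Q\ord_as\le\ord_aF_\beta+b\;.
\end{equation}
A change of basis over $\Fq$ leaves the $t_i$ unchanged, so we may assume $a=(0:\dots:0:1)$. Set $y_N=1$ and eliminate $w_N$ by $t_{N-1}=0$. Then
$$t_i=\sum_{l<N}w_l\big(y_l^{q^i}-y_l^Q\big)\;.$$
Extend the valuation $\ord_a$ of $\Fq(y_1,\dots,y_{N-1})$ to polynomials in $w_1,\dots,w_{N-1}$ by taking the minimum over the coefficients. The value of $P$ is $Q\ord_as$. The linear forms $t_i/y_1^{q^i}$, $0\le i\le N-2$, have integral coefficients. Their determinant is $\pm\Theta/y_1^{1+q+\dots+q^{N-2}}$, which is a unit. So the value of $P$ can also be computed from its coefficients with respect to these forms. This gives \eqref{local}.

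Averaging \eqref{local}, we find that the average of $\ord_as$ is at most
$$\eta d+(1-\eta)b/Q\le\big(\eta+(1-\eta)/q\big)d=cd\;.\qedhere$$
\end{proof}

For $0\ne s\in\Gamma_d$ and $\Lambda\in\Sigma_n$, let $\bar s_\Lambda\in\Fq[x,\xi]$ be the reduction of $\vpi^{-\val_\Lambda(s)}s$ in adapted coordinates.

\begin{lemma}\label{step}
Let $\Lambda'$ be the successor of $\Lambda$ corresponding to the point $a$, and put $k=\val_{\Lambda'}(s)-\val_\Lambda(s)+d$. Then
$$0\le\deg_x\bar s_{\Lambda'}\le k\le\ord_a\bar s_\Lambda\;.$$
\end{lemma}

\begin{proof}
We may assume $\val_\Lambda(s)=0$ and $a=0$. Write $s=\sum_\alpha f_\alpha(\xi)x^\alpha$. By \eqref{rescale},
$$s=\vpi^{-d}\sum_\alpha\vpi^{|\alpha|}f_\alpha(\xi')\,x'^\alpha\;.$$
Thus $k=\min_\alpha(\val f_\alpha+|\alpha|)\le\ord_a\bar s_\Lambda$. A monomial $x'^\alpha$ which occurs in $\bar s_{\Lambda'}$ has $|\alpha|=k-\val f_\alpha\le k$.
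\end{proof}

\begin{prop}\label{estimate}
Put $E_n(d)=nd-\sum_{j=0}^{n-1}\lfloor cd/q^j\rfloor$. For all $s\in\Gamma_d$ one has
$$q^{\rho_nd}|s|_{\Lambda_0}\le q^{E_n(d)}|s|_{\Lambda_0}\le|s|_{\Sigma_n}\le q^{nd}|s|_{\Lambda_0}\;,$$
and the maximum defining $|s|_{\Sigma_n}$ is attained at an end.
\end{prop}

\begin{proof}
Assume $s\ne0$. The first inequality is clear, and the last follows from $k\ge0$ in \ref{step}.

For the middle inequality we construct a chain of successors $\Lambda_0,\Lambda_1,\dots,\Lambda_n$. Let $k_j$ be the integer of \ref{step} for the step from $\Lambda_j$ to $\Lambda_{j+1}$. By \ref{multiplicity} we can choose $\Lambda_1$ with $k_0\le cd$. Suppose $\Lambda_j$ has been chosen, with $1\le j<n$. Then $\bar s_{\Lambda_j}$ has degree at most $k_{j-1}$ in $x$. By \eqref{SZ}, applied over $\Fq(\xi)$, it has order at most $k_{j-1}/q$ at some point of $\mathbb F_q^{N-1}$. The corresponding successor has $k_j\le k_{j-1}/q$. Hence $k_j\le\lfloor cd/q^j\rfloor$ for all $j$, and
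$$\val_{\Lambda_n}(s)=\val_{\Lambda_0}(s)-nd+\sum_jk_j\le\val_{\Lambda_0}(s)-E_n(d)\;.$$

Finally, every lattice $\Lambda$ which is not an end has a successor $\Lambda'$ with $k\le d$, that is, with $|s|_{\Lambda'}\ge|s|_\Lambda$. For $\Lambda_0$ this holds because $c\le1$. For the other lattices it follows from \eqref{SZ}, because $\deg_x\bar s_\Lambda\le2d$ and $q\ge2$.
\end{proof}

\subsection{Extremal sections}
In this subsection $n\ge1$.

\begin{prop}\label{sharp-line}
Let $N=2$. For every $d$ there is $s\in\Gamma_d$ with $|s|_{\Lambda_0}=1$ and $|s|_{\Sigma_n}=q^{E_n(d)}$. Consequently $E_n(d)$ is the largest integer $E$ such that
$$H^0(\bbX_n,\cT_{\log}^{\otimes d})\subset\vpi^EH^0(\bbX_0,\cT^{\otimes d})\;.$$
If $(q+1)q^{n-1}$ divides $2d$, then $E_n(d)=\rho_nd$.
\end{prop}

\begin{proof}
Number the points of $\bbP^1(\fro/\vpi^n)$ by the residue classes modulo $(q+1)q^{n-1}$. Do this so that, for $1\le j\le n$, two points agree modulo $\vpi^j$ exactly when their numbers agree modulo $(q+1)q^{j-1}$. Let $\ell_i$ be a primitive linear form vanishing at a lift of the point with number $i$, and put
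$$s=\prod_{i=1}^{2d}\ell_i(x,1)\cdot\xi^d\;.$$
Then $|s|_{\Lambda_0}=1$. At an end $\Lambda=\Lambda_{a,n}$ we have
$$\val_\Lambda(s)+nd=\sum_{i=1}^{2d}\min\big(n,\val\ell_i(a)\big)\ge\sum_{j=1}^n\Big\lfloor\frac{2d}{(q+1)q^{j-1}}\Big\rfloor\;.$$
The assertions now follow from \ref{estimate} and \eqref{tangent-sections}.
\end{proof}

For larger $N$ we need a second factor besides a product of linear forms. We construct it in characteristic $p$ and transfer it by tilting. This step is responsible for the appearance of $e$.

\begin{prop}\label{sharp-general}
Put $n_0=\min(n,e)$. For every $N\ge2$ there are $d\ge1$ and $0\ne s\in\Gamma_d$ with
$$|s|_{\Sigma_n}\le q^{\rho d}|s|_{\Lambda_0}\;,\qquad\text{where }\;\rho=\rho_n+(\lambda_n-\lambda_{n_0})/q\;.$$
\end{prop}

\begin{proof}
Let $Z$ be the set of pairs $(v,w)$ of vectors with entries in $\OC$ such that $\sum v_iw_i=0$ and $v$ is congruent modulo $\vpi^n$ to a primitive vector $a\in\fro^N$.

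{\it 1. A product of linear forms.} Let $M(v)$ be the product of a system of representatives for the primitive linear forms over $\fro$, taken modulo $\vpi^n$ and up to units. Let $g=\deg M$. For primitive $a$ and $1\le j\le n$, the proportion of factors which vanish at $a$ modulo $\vpi^j$ is
$$\#\bbP^{N-2}(\fro/\vpi^j)\big/\#\bbP^{N-1}(\fro/\vpi^j)=\eta q^{1-j}\;.$$
Hence $\val M\ge g\eta\lambda_n$ on $Z$.

{\it 2. The second factor.} Let $t$ be an indeterminate. Let $\cE$ be the $\Fq$-vector space of linear forms in $v$ with coefficients in $t\Fq+\dots+t^{n_0-1}\Fq$. Put $B=\#\cE$ and $Q=qB$. For a linear form $\ell$ over $\Fq$ set
$$\Psi_\ell(t,v)=\prod_{\ell'\in\cE}\big(\ell(v)+\ell'(v)\big)\;.$$
This is $\Fq$-linear in $\ell$, because a polynomial whose roots are simple and form an $\Fq$-vector space is $\Fq$-linear \cite[sec. 1.2]{Go}.

Let $\widetilde\Psi_i\in\fro[t,v]$ be obtained from $\Psi_{v_i}$ by taking Teichm\"uller lifts of the coefficients. Choose $\pi\in\OC$ with $\pi^Q=\vpi$, and consider
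$$P_0=\prod_{\zeta\in(\mu_Q)^N}\;\sum_{i=1}^Nw_i\,\widetilde\Psi_i(\pi,\zeta_1y_1,\dots,\zeta_Ny_N)\;.$$
This is a polynomial in $w$ and in $v_i=y_i^Q$, with integral coefficients in a finite extension $L'$ of $L$. Its bidegree in $(v,w)$ is $(b,qb)$, where $b=Q^N/q$. Its reduction is
$$\Big(\sum_iw_iy_i^B\Big)^{qb}=\Big(\sum_iw_i^qv_i\Big)^b\;,$$
which is not divisible by the irreducible polynomial $z$.

{\it 3. One has $\val P_0\ge b\lambda_{n_0}$ on $Z$.} Put $\kappa=\lambda_{n_0}/q$, so that $\kappa<1$. Let $(v,w)\in Z$, let $y$ be any vector with $y_i^Q=v_i$, and put $u_i=\widetilde\Psi_i(\pi,y)$. It suffices to prove $\val(\sum w_iu_i)\ge\kappa$.

Let $\fro^\flat=\varprojlim_{x\mapsto x^p}\OC$ be the tilt of $\OC$, cf. \cite[Lemma 3.4]{Sch}. It is a valuation ring containing $\Fq$. The projection $\sharp:\fro^\flat\to\OC$ is multiplicative and surjective, and it preserves valuations. It is a ring homomorphism modulo $p$, and on $\Fq$ it is the Teichm\"uller map.

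Choose preimages $\pi^\flat$ of $\pi$ and $y_i^\flat$ of $y_i$. Put $t=(\pi^\flat)^Q$ and $v_i^\flat=(y_i^\flat)^Q$. Write $v\equiv\sum_{j<n_0}a_j^\sharp\vpi^j$ modulo $\vpi^{n_0}$, with $a_j\in\mathbb F_q^N$ and $a_0\ne0$. As $n_0\le e=\val(p)$, we obtain
$$v^\flat\equiv a^\flat:=\sum_{j<n_0}a_jt^j\mod t^{n_0}\;.$$

Let $\ell$ be a linear form over $\Fq$ with $\ell(a_0)=0$. For $1\le j\le n_0$ the map $\cE\to t\Fq[t]/t^j\Fq[t]$, $\ell'\mapsto\ell'(a^\flat)$, is linear and surjective. So $Bq^{1-j}$ of the factors of $\Psi_\ell(t,v^\flat)$ have valuation at least $j$. It follows that $\val\Psi_\ell(t,v^\flat)\ge B\lambda_{n_0}$.

Put $u_i^\flat=\Psi_{v_i}(\pi^\flat,y^\flat)$. By linearity $\ell(u^\flat)^Q=\Psi_\ell(t,v^\flat)$, and hence $\val\ell(u^\flat)\ge\kappa$. This holds for all $\ell$ vanishing at $a_0$. Therefore $u^\flat\equiv\mu a_0$ modulo elements of valuation at least $\kappa$, for some $\mu\in\fro^\flat$. Applying $\sharp$ gives $u\equiv\mu^\sharp a_0^\sharp\equiv\mu^\sharp v$ to the same precision. Since $\sum w_iv_i=0$, the claim follows.

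{\it 4. Conclusion.} The polynomial $P=P_0^gM^{(q-1)b}$ has bidegree $(d,d)$ with $d=qbg$. Its class $s'\in\Gamma_d\otimes_LL'$ has $|s'|_{\Lambda_0}=1$, since the reduction of $P$ is not divisible by $z$. On $Z$ we have
$$\val P\ge d\Big(\frac{\lambda_{n_0}}q+\Big(1-\frac1q\Big)\eta\lambda_n\Big)=d(n-\rho)\;.$$
Let $\Lambda=\Lambda_{a,n}$ be an end, and take a basis of $\Lambda_0$ with last vector $a$. Then $\val_\Lambda(s')+nd$ is the Gauss valuation of the polynomial
$$P\Big((\vpi^nx,1),\big(\xi,-\vpi^n\textstyle\sum x_i\xi_i\big)\Big)\;.$$
Its values at points with coordinates in $\OC$ are values of $P$ on $Z$. Hence $|s'|_\Lambda\le q^{\rho d}$.

Finally, write $s'=\sum_i\alpha_is_i$, where $s_i\in\Gamma_d$ and $(\alpha_i)$ is an orthogonal basis of $L'$ over $L$. Then $|s'|_\Lambda=\max_i|\alpha_i||s_i|_\Lambda$ for every lattice $\Lambda$. Take $s=s_i$ for an index with $|\alpha_i||s_i|_{\Lambda_0}=1$. It satisfies the required inequality at all ends, and hence on $\Sigma_n$, by \ref{estimate}.
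\end{proof}

\subsection{The rings $\cA_n$ and distribution algebras}
Recall that $\cA_n=H^0(\frX_n,\sD^\dagger_{\frX_n,\bbQ})$.

\begin{thm}\label{thm-completion}
For all $N\ge2$ and $n,m\ge0$ the canonical map
$$H^0(\bbX_n,\cD^{(m)}_{\bbX_n})^\wedge\longrightarrow H^0(\frX_n,\sD^{(m)}_{\frX_n})$$
is an isomorphism.
\end{thm}

\begin{proof}
Write $\cD=\cD^{(m)}_{\bbX_n}$, and let $\cD_k$ be its subsheaf of operators of order at most $k$. The map in question is the projective limit over $b$ of the injections
$$H^0(\bbX_n,\cD)/p^b\longrightarrow H^0(\bbX_n,\cD/p^b)\;.$$
So it suffices to show that each $D\in H^0(\frX_n,\sD^{(m)}_{\frX_n})$ is congruent modulo $p^b$ to an element of $H^0(\bbX_n,\cD)$, for every $b$.

The maps $\tau_k$ preserve regularity on the generic fiber. By \ref{truncation} and the description of sections in \ref{sheaves}, there is $b_0$ such that $p^{b_0}\tau_k$ is an $\fro$-linear map of sheaves $\cD\to\cD_k$ for all $k\in\cK$. It extends to the $p$-adic completions. The sheaf $\cD_k$ is coherent and $\bbX_n$ is projective. By the theorem on formal functions \cite[III.11.1]{Ha}, the sheaf $\cD_k$ and its completion have the same global sections. We therefore obtain elements
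$$D_k=(p^{b_0}\tau_k)(D)\in H^0(\bbX_n,\cD_k)\;.$$

Modulo $p^{b+b_0}$ the section $D$ has finite order, because $\bbX_n$ is quasi-compact. For large $k\in\cK$ we thus have $D_k\equiv p^{b_0}D$ modulo $p^{b+b_0}$. As $\cD$ is torsion free, $D_k$ is divisible by $p^{b_0}$ in $H^0(\bbX_n,\cD)$, and $p^{-b_0}D_k\equiv D$ modulo $p^b$.
\end{proof}

\begin{thm}\label{thm-description}
Inside $\prod_d\Gamma_d$ one has
$$\cA_n=\cD^\dagger_{\Sigma_n}(0)=\bigcap_{\Lambda\text{ an end}}\Dan(\bbG_\Lambda(0)^\circ)_J\;.$$
The elements of $\cA_n$ are exactly the series $\sum_d\Qu(s_d)/d!$, with $s_d\in\Gamma_d$, for which there is $\varepsilon>0$ such that
$$s_d\in\vpi^{\lceil\varepsilon d\rceil}H^0(\bbX_n,\Sym^d\cT_{\log})\qquad\text{for all large }d\;.$$
This expansion is unique.
\end{thm}

\begin{proof}
On the noetherian space $\frX_n$ global sections commute with filtered inductive limits. So \ref{thm-completion} and \eqref{limit} give the first equality. The second follows from \ref{thm-symbols} and the last assertion of \ref{estimate}. The description by series is \ref{thm-symbols} (a), rewritten by means of \eqref{tangent-sections} and $|d!|^{1/d}\to\omega$.
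\end{proof}

By \ref{thm-symbols}, the rings $\cA_n$ and $\Dan(\bbG(r)^\circ)_J$ are all subalgebras of $\Dan(\bbG(0)^\circ)_J$. The inclusions below are understood there. Put
$$\rho_n^+=\begin{cases}\rho_n&\text{if }N=2\text{ or }n\le e\;,\\ \rho_n+q^{-e-1}+\dots+q^{-n}&\text{otherwise}\;.\end{cases}$$

\begin{thm}\label{thm-levels}
Let $r\ge0$ be a real number.

(a) One has $\Dan(\bbG(r)^\circ)_J\subset\cA_n$ if and only if $r\ge n$.

(b) One has $\cA_n\subset\Dan(\bbG(r)^\circ)_J$ if $r\le\rho_n$, and only if $r\le\rho_n^+$.
\end{thm}

\begin{proof}
{\it 1. The inclusions.} By \ref{thm-symbols} and \ref{thm-description}, a sequence $(s_d)$ belongs to $\Dan(\bbG(r)^\circ)_J$, respectively to $\cA_n$, if and only if
$$\limsup|s_d|_{\Lambda_0}^{1/d}<\omega^{-1}q^{-r}\;,\qquad\text{respectively}\qquad\limsup|s_d|_{\Sigma_n}^{1/d}<\omega^{-1}\;.$$
Both inclusions therefore follow from \ref{estimate}.

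{\it 2. Optimality.} Let $0\ne s\in\Gamma_d$ with $d\ge1$, and define $\rho(s)$ by $|s|_{\Sigma_n}=q^{\rho(s)d}|s|_{\Lambda_0}$. Given a real number $r'$, choose $a_j\in L$ with
$$|a_js^j|_{\Lambda_0}^{1/(jd)}\longrightarrow\omega^{-1}q^{-r'}\;.$$
Consider the sequence with entry $a_js^j$ in degree $jd$ and zero in the other degrees. The norms are multiplicative on powers. So this sequence lies in $\Dan(\bbG(r)^\circ)_J$ exactly when $r'>r$, and it lies in $\cA_n$ exactly when $r'>\rho(s)$. Thus the inclusion in (a) forces $r\ge\rho(s)$, and the inclusion in (b) forces $r\le\rho(s)$.

The vector field $s=\xi_1$ has $\rho(s)=n$, by \eqref{rescale} and \ref{estimate}. This proves (a), and also (b) for $n=0$. For $n\ge1$ there is a section with $\rho(s)\le\rho_n^+$, by \ref{sharp-line} and \ref{sharp-general}. This proves (b).
\end{proof}

\begin{rem}
Let $n\ge1$. Then $\rho_n^+<n$, so $\cA_n$ is not equal to $\Dan(\bbG(r)^\circ)_J$ for any $r$. Since $\eta<1/q$, we have
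$$n-\rho_n=c\lambda_n<\frac{2q-1}{q(q-1)}\;,$$
and the right side is at most $5/6$ for $q\ge3$. In that case $n-1$ is the largest integer $r$ with $\cA_n\subset\Dan(\bbG(r)^\circ)_J$, for every $N$. For $q=2$ and $N=2$ one has $n-\rho_n=\frac43(1-2^{-n})$. The largest such integer is then $n-1$ for $n\le2$, and $n-2$ for $n\ge3$.
\end{rem}

\end{document}
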